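\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\set}[1]{\mathcal{#1}}

\title{Communication with Low Probability of Detection:\\ Exact Asymptotics at Every Average Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how much information can be sent in $n$ uses of a noisy channel when the average error probability may be as large as $\epsilon$, and an adversary's observation must be within relative entropy $\delta$ of pure noise. For every $\epsilon\in(0,1)$ and $\delta>0$, this amount is determined up to an additive $O(\log n)$. The result covers discrete memoryless channels (DMCs) whose ``off'' symbol is not redundant, as well as additive white Gaussian noise (AWGN) channels. The coefficient of $\sqrt n$ is the known vanishing-error coefficient times a factor that is the same for all these channels and is defined through a mixture of two Gaussian distributions. On the AWGN channel it lies strictly between the previously known bounds. The next term is of order $n^{1/4}\sqrt{\log n}$, with an explicit coefficient.
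\end{abstract}

\section{Introduction}\label{sec:intro}

A transmitter that must hide the fact that it is switched on can usually send only on the order of $\sqrt n$ nats in $n$ channel uses. This square-root law for communication with \emph{low probability of detection (LPD)} was found for AWGN channels in \cite{bash} and for binary symmetric channels in \cite{che}. Let $K_n(\delta,\epsilon)$ be the largest number of nats that can be sent with average error probability at most $\epsilon$, while the relative entropy between the adversary's observation and pure noise is at most $\delta$. Wang, Wornell, and Zheng \cite{wwz} computed
\begin{equation}\label{eq:L}
L=\lim_{\epsilon\downarrow0}\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}{\sqrt{n\delta}}
\end{equation}
for DMCs and AWGN channels. Bloch \cite{bloch} treated an adversary with a separate channel, and also studied the length of the secret key.

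The limit in $\epsilon$ cannot be dropped from \eqref{eq:L}. Tahmasbi and Bloch \cite[Appendix~A]{tb} showed that padding a code with all-zero codewords defeats the strong converse, and they left the average-error problem open \cite[Remark~1]{tb}. For the \emph{maximal} error probability on binary-input DMCs they obtained an expansion with terms of orders $\sqrt n$ and $n^{1/4}$ and remainder $O(\log n)$. Zhang, Zhou, and Li \cite{zzl} recently completed the corresponding maximal-error expansion under a total variation constraint.

The work closest to ours is that of Bouette, Luzzi, and Bloch \cite{blb}. For the AWGN channel, where $L=1$, they proved
\begin{equation}\label{eq:blb}
\frac1{\sqrt{1-\epsilon}}\le\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}{\sqrt{n\delta}}\le\frac1{1-\epsilon}.
\end{equation}
To our knowledge, the exact value has not been found for any channel that obeys the square-root law.

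Here we find it for both DMCs and AWGN channels. Let $t>0$ solve
\begin{equation}\label{eq:t}
D\big(\epsilon\,\mathcal N(0,1)+(1-\epsilon)\,\mathcal N(t,1)\,\big\|\,\mathcal N(0,1)\big)=\delta .
\end{equation}
We prove that
\begin{equation}\label{eq:headline}
K_n(\delta,\epsilon)=\frac{Lt}{\sqrt2}\sqrt n-\sqrt{\frac{tV}{2}}\;n^{1/4}\sqrt{\log n}+O\!\left(\frac{n^{1/4}}{\sqrt{\log n}}\right),
\end{equation}
where $V$ is a variance that depends only on the channel. We also identify the last term up to $O(\log n)$, which is the accuracy reached in \cite{tb,zzl} for maximal error. The formulas of \cite{wwz} follow from the first term by letting $\epsilon\downarrow0$.

Our codes stay silent with probability close to $\epsilon$. This idea comes from \cite{tb,blb}, and goes back to coding under an average power constraint \cite[Theorem~77]{polyanskiy}. Balancing silence against decoding errors produces the factor $\sqrt{\log n}$, as Yang, Caire, Durisi, and Polyanskiy \cite{yang} found for long-term power constraints. The LPD constraint, however, is not an average of costs of individual codewords. The usual single-letter bound replaces it by such an average, but loses a constant factor when $\epsilon>0$. Our converse instead derives a cost from the log-likelihood ratio of the two distributions in \eqref{eq:t}, applied to one linear statistic of the adversary's observation. The optimality conditions for $L$ show that no input symbol lowers the mean of this statistic. Thus codewords that are given up as errors cannot be used to mask the others, and this is why $t$ does not depend on the channel.

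Our setting is as follows.
\begin{itemize}
\item The transmitter and the receiver share a key of unrestricted length.
\item The error probability is averaged over the message and the key.
\item The parameters $\delta$ and $\epsilon$ stay fixed as $n$ grows.
\item The adversary may see the receiver's outputs, as in \cite{wwz,blb}, or those of another channel, as in \cite{bloch,tb}.
\end{itemize}

Section~\ref{sec:setup} sets up the problem for DMCs and deals with a redundant ``off'' symbol. Section~\ref{sec:dmc} states and proves the main theorem. Section~\ref{sec:factor} compares its leading term with \eqref{eq:blb}. Section~\ref{sec:awgn} treats AWGN channels, and Section~\ref{sec:conclusion} lists questions that remain.

\section{Problem Formulation for DMCs}\label{sec:setup}

All alphabets in this section and the next are finite, and logarithms are natural. An input $x\in\set X$ produces an output $Y\sim W_x$ at the receiver and an output $Z\sim Q_x$ at the adversary. The ``off'' symbol is $0\in\set X$. We assume that $W_0$ and $Q_0$ have full support and that $W_x\ne W_0$ for some $x$. The model of \cite{wwz} is the case $W_x=Q_x$, where the support assumption loses no generality. For two different channels it is the usual assumption that excludes growth faster than $\sqrt n$ through outputs that the receiver never sees under silence \cite{bloch,tb}.

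The key selects an encoder and a decoder of blocklength $n$ for $M$ equiprobable messages. Let $X^n$ be the transmitted word and $Q^n$ the distribution of $Z^n$, with both the message and the key random. The LPD constraint is
\begin{equation}\label{eq:LPD}
D(Q^n\|Q_0^{\times n})\le\delta .
\end{equation}
Then $K_n(\delta,\epsilon)$ is the largest $\log M$ for which \eqref{eq:LPD} can be met with average error probability at most $\epsilon$. Throughout, $\delta>0$ and $\epsilon\in(0,1)$ are fixed and $n$ is large. Constants, including those in $O(\cdot)$, may depend on the channels, $\delta$, and $\epsilon$, but not on $n$, the code, or the codeword.

We use a standard converse bound (cf.\ \cite{verduhan,ppv}). For every distribution $\tilde W$ on $\set Y^n$, a code with error probability at most $\epsilon$ satisfies
\begin{equation}\label{eq:oneshot}
\Prob\left[\log\frac{\prod_i W_{X_i}(Y_i)}{\tilde W(Y^n)}\le\log\frac Mn\right]\le\epsilon+\frac1n .
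\end{equation}
Indeed, for a fixed key with decoding sets $\set D_m$, the probability that this event occurs and decoding is correct is at most $\frac1M\sum_m\frac Mn\tilde W(\set D_m)\le\frac1n$.

Following \cite{wwz}, we call $0$ \emph{redundant} if $Q_0$ is in the convex hull of $\{Q_x\colon x\neq0\}$.

\subsection{Case 1: the ``off'' symbol is redundant}

In this case the leading term does not depend on $\epsilon$: the limit in $\epsilon$ can be removed from \cite[Proposition~1]{wwz}.

\begin{proposition}\label{prp:redundant}
If $0$ is redundant, then $K_n(\delta,\epsilon)/n$ tends to the maximum of $I(P,W)$ over all $P$ with $\sum_xP(x)Q_x=Q_0$.
\end{proposition}

\begin{IEEEproof}
Codewords drawn IID from a maximizer give achievability, as in \cite{wwz}. For the converse, fix $\eta>0$. Call $P$ admissible if $\|\sum_xP(x)Q_x-Q_0\|_1\le2\eta$, and let $R_\eta$ be the maximum of $I(P,W)$ over admissible $P$. Let $\set E$ be the event that the type of $Z^n$ is at $\ell_1$ distance more than $\eta$ from $Q_0$. Then $Q_0^{\times n}(\set E)\le e^{-cn}$ for some $c>0$, so \eqref{eq:LPD} and data processing give $Q^n(\set E)\le(\delta+\log2)/(cn)$. A word of inadmissible type causes $\set E$ with probability at least $1/2$, by Chebyshev's inequality. Hence such words are sent with probability $O(1/n)$.

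Now apply \eqref{eq:oneshot} with $\tilde W$ the average of $(PW)^{\times n}$ over all input types $P$. Given a word of admissible type $P$, the logarithm in \eqref{eq:oneshot} is at most $|\set X|\log(n+1)+\sum_i\log\big(W_{x_i}(Y_i)/PW(Y_i)\big)$. The sum has mean at most $nR_\eta$ and variance $O(n)$, uniformly in $P$. Chebyshev's inequality therefore forces $\log M\le n(R_\eta+\eta)$ for large $n$. Finally, $R_\eta\to R_0$ as $\eta\downarrow0$ by compactness.
\end{IEEEproof}

\subsection{Case 2: the ``off'' symbol is not redundant}

For functions on $\set Z$, write $\langle h,h'\rangle=\E_{Q_0}[hh']$ and $\|h\|^2=\langle h,h\rangle$. For $x\ne0$ define
\[
g_x=\frac{Q_x}{Q_0}-1,\qquad d_x=D(W_x\|W_0),\qquad v_x=\var_{W_x}\left(\log\frac{W_x(Y)}{W_0(Y)}\right).
\]
For a nonnegative vector $u=(u_x)_{x\neq0}$, let
\[
g(u)=\sum_xu_xg_x,\qquad d(u)=\sum_xu_xd_x,\qquad v(u)=\sum_xu_xv_x,\qquad |u|=\sum_xu_x .
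\]
A word $x^n$ has \emph{composition} $u$ if each $x\ne0$ occurs in it $u_x\sqrt n$ times. Since $0$ is not redundant, $g(u)\neq0$ for $u\ne0$. By compactness,
\begin{equation}\label{eq:coercive}
|u|=O(\|g(u)\|),\qquad u\ge0 .
\end{equation}
The channels enter our result through two numbers:
\begin{align}
r&=\max\{d(u)\colon u\ge0,\ \|g(u)\|\le1\},\label{eq:r}\\
V&=\min\{v(u)\colon u\text{ attains the maximum in \eqref{eq:r}}\}.\label{eq:V}
\end{align}
We have $0<r<\infty$. When $W_x=Q_x$, the formula in \cite[Theorem~2]{wwz} reads $L=\sqrt2\,r$.

\section{An Expansion of $K_n$ for All DMCs in Case 2}\label{sec:dmc}

We first define the constants that do not depend on the channel. Let $N$ be standard Gaussian and $\bPhi(\lambda)=\Prob[N>\lambda]$. For $p\in(0,1)$ and $\theta>0$, let
\[
f_{p,\theta}(y)=\log\big(p+(1-p)e^{\theta y-\theta^2/2}\big),\qquad \psi_{p,\theta}(s)=\E[f_{p,\theta}(s+N)] .
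\]
Both functions are convex and have positive derivatives. The first three derivatives of $f_{p,\theta}$ are bounded, uniformly for bounded $\theta$. Put
\begin{equation}\label{eq:F}
F(p,\theta)=D\big(p\,\mathcal N(0,1)+(1-p)\,\mathcal N(\theta,1)\,\big\|\,\mathcal N(0,1)\big)=p\,\psi_{p,\theta}(0)+(1-p)\,\psi_{p,\theta}(\theta).
\end{equation}
This function is smooth. When it is differentiated, the terms that come from the parameters of $f_{p,\theta}$ sum to zero, because $\E[e^{f_{p,\theta}(N)}]=1$. Hence
\begin{equation}\label{eq:dF}
\partial_pF=\psi_{p,\theta}(0)-\psi_{p,\theta}(\theta),\qquad \partial_\theta F=(1-p)\,\psi_{p,\theta}'(\theta)>0 .
\end{equation}
If $B\in\{0,1\}$ is independent of $N$ and $\Prob[B=0]=p$, then also
\begin{equation}\label{eq:FI}
F(p,\theta)=(1-p)\frac{\theta^2}2-I(B;\theta B+N).
\end{equation}
So $F(\epsilon,\cdot)$ increases from $0$ to $\infty$, and \eqref{eq:t} has a unique solution $t$. From now on,
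\[
f=f_{\epsilon,t},\qquad\psi=\psi_{\epsilon,t},\qquad\Delta=\psi(t)-\psi(0),\qquad\kappa=\frac{\Delta}{\psi'(t)} .
\]
Finally, for $y\ge0$ let
\begin{equation}\label{eq:Lambda}
\Lambda_n(y)=\inf_{\lambda\ge0}\left\{n^{-1/4}\lambda\sqrt y+r\kappa\,\bPhi(\lambda)\right\}.
\end{equation}

\begin{theorem}\label{thm:dmc}
If $0$ is not redundant, then for every $\delta>0$ and $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main}
K_n(\delta,\epsilon)=\sqrt n\,\big(rt-\Lambda_n(tV)\big)+O(\log n).
\end{equation}
In particular, \eqref{eq:headline} holds with $L=\sqrt2\,r$, and
\begin{equation}\label{eq:first}
\lim_{n\to\infty}\frac{K_n(\delta,\epsilon)}{\sqrt{n\delta}}=L\cdot\frac t{\sqrt{2\delta}} .
\end{equation}
\end{theorem}

The infimum in \eqref{eq:Lambda} is explicit. We have $\Lambda_n(0)=0$. For $y>0$ and large $n$, the expression in braces is convex in $\lambda$ and is smallest at
\begin{equation}\label{eq:lambda}
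\lambda_n(y)=\sqrt{\log\frac{r^2\kappa^2\sqrt n}{2\pi y}}=\sqrt{\tfrac12\log n}+O\!\left(\frac1{\sqrt{\log n}}\right).
\end{equation}
There $\bPhi(\lambda_n(y))=O(n^{-1/4}/\sqrt{\log n})$, so \eqref{eq:main} implies \eqref{eq:headline}. We shall write
\[
\omega=n^{-1/4}\sqrt{\log n},\qquad\text{so that}\qquad\sqrt n\,\omega^2=\log n .
\]
The function $\Lambda_n$ is nondecreasing. Differentiating gives $\Lambda_n'(y)=n^{-1/4}\lambda_n(y)/(2\sqrt y)$ and $\Lambda_n''(y)=-\Lambda_n'(y)(1+\lambda_n(y)^{-2})/(2y)$. Therefore, uniformly on compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:dLambda}
\Lambda_n=O(\omega),\qquad\Lambda_n'=\Theta(\omega),\qquad\Lambda_n''=O(\omega).
\end{equation}

\begin{example}
Two binary channels, each observed by both parties.
\end{example}

For the binary symmetric channel with cross-over probability $\nu<1/2$,
\[
r=\sqrt{\nu(1-\nu)}\,\log\frac{1-\nu}\nu,\qquad V=\frac{4r^2\sqrt{\nu(1-\nu)}}{1-2\nu}.
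\]
For the channel with $Q_0=(\frac12,\frac12)$ and $Q_1=(0,1)$, we have $r=\log2$ and $V=0$. Hence $K_n(\delta,\epsilon)=(t\log2)\sqrt n+O(\log n)$.

\medskip
The proof of Theorem~\ref{thm:dmc} uses three lemmas. The first supplies the adversary's statistics.

\begin{lemma}\label{lem:dual}
All maximizers $a$ in \eqref{eq:r} have the same image $\phi=g(a)$, and $\E_{Q_0}[\phi]=0$, $\|\phi\|=1$. With $s(u)=\langle\phi,g(u)\rangle$,
\begin{equation}\label{eq:dual1}
0\le d(u)\le r\,s(u),\qquad u\ge0 .
\end{equation}
Moreover, there are a number $\zeta$ and a function $\xi$ with $\E_{Q_0}[\xi]=\langle\xi,\phi\rangle=0$ such that, with $w(u)=\langle\xi,g(u)\rangle$,
\begin{equation}\label{eq:dual2}
v(u)\ge V s(u)+w(u)-\zeta\,\big(r\,s(u)-d(u)\big),\qquad u\ge0 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix a maximizer $a$ and put $\phi=g(a)$. Each $g_x$ has mean zero under $Q_0$, hence so does $\phi$. By homogeneity, $\|\phi\|=1$, and $d(a+hu)\le r\|\phi+hg(u)\|$ for $h\ge0$, with equality at $h=0$. Comparing derivatives at $h=0$ gives \eqref{eq:dual1}. For any other maximizer $a'$, \eqref{eq:dual1} gives $\langle\phi,g(a')\rangle\ge1$, so $g(a')=\phi$.

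Thus $V$ is the value of the linear program $\min\{v(u)\colon u\ge0,\ g(u)=\phi,\ d(u)=r\}$. By duality there are $\xi_0$ and $\zeta$ such that $v(u)\ge\langle\xi_0,g(u)\rangle+\zeta d(u)$ for all $u\ge0$, and $\langle\xi_0,\phi\rangle+\zeta r=V$. Subtracting a constant from $\xi_0$ affects neither relation, so we may take $\E_{Q_0}[\xi_0]=0$. Then $\xi=\xi_0-\langle\xi_0,\phi\rangle\phi$ satisfies \eqref{eq:dual2}.
\end{IEEEproof}

Define
\[
S=\frac1{\sqrt n}\sum_{i=1}^n\phi(Z_i),\qquad T=\frac1{\sqrt n}\sum_{i=1}^n\xi(Z_i).
\]
A word of composition $u$ has $|u|\sqrt n$ nonzero letters. Given such a word,
\begin{equation}\label{eq:moments}
(S,T)\text{ has mean }(s(u),w(u))\text{ and covariance }\operatorname{diag}(1,\|\xi\|^2)+O(|u|/\sqrt n).
\end{equation}

\begin{lemma}\label{lem:clt}
For every word $x^n$ of composition $u$, uniformly in $p\in(0,1)$ and $\theta\in(0,t]$,
\[
\E[f_{p,\theta}(S)\mid X^n=x^n]=\psi_{p,\theta}(s(u))+O\!\left(\frac{1+|u|}{\sqrt n}\right).
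\]
\end{lemma}

\begin{IEEEproof}
We use Lindeberg's method. Replace the $n$ independent summands of $S$, one at a time, by independent Gaussians with the same means and variances. By Taylor's theorem and the bound on $f_{p,\theta}'''$, each replacement changes the expectation by $O(n^{-3/2})$. The resulting sum is Gaussian with mean $s(u)$ and variance $1+O(|u|/\sqrt n)$. Since $f_{p,\theta}''$ is bounded, changing this variance to $1$ changes the expectation by $O(|u|/\sqrt n)$.
\end{IEEEproof}

At the receiver we work, as in \cite{bloch}, with
\[
\imath(x^n,y^n)=\sum_{i=1}^n\log\frac{W_{x_i}(y_i)}{W_0(y_i)} .
\]
When a word $x^n$ of composition $u$ is sent, $\imath=\imath(x^n,Y^n)$ has mean $\mu=\sqrt n\,d(u)$ and variance $\sigma^2=\sqrt n\,v(u)$.

\begin{lemma}\label{lem:tail}
The following hold conditionally on the word sent.

(a) We have $\sigma^2=O(\mu)$. There is $c>0$ such that $\Prob[\imath\ge\mu+y]\le e^{-cy^2/m}$ for all $y>0$ and $m>\mu$.

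(b) For each $v_0>0$ there is $C$ such that, for large $n$, if $v(u)\ge v_0$ and $1\le\lambda\le\sqrt{\log n}$, then
\[
\Prob[\imath\le\mu-\lambda\sigma-C\log n]\le\bPhi(\lambda)\le\Prob[\imath\le\mu-\lambda\sigma+C\log n].
\]
\end{lemma}

\begin{IEEEproof}
Letters with $W_x=W_0$ contribute nothing to $\imath$. There are $O(\mu)$ other letters, and their contributions are independent and bounded. This and Hoeffding's inequality give (a).

For (b) we use the following consequence of Feller's form of Cram\'er's theorem \cite{feller}. There are absolute constants $c_*,C_*>0$ with this property: if $\Sigma$ is a sum of independent zero-mean variables bounded in absolute value by $b$, its variance is $\sigma^2$, and $y\ge0$ satisfies $(1+y^3)b/\sigma\le c_*$, then
\[
\left|\frac{\Prob[\Sigma\le-y\sigma]}{\bPhi(y)}-1\right|\le C_*\frac{(1+y^3)\,b}\sigma .
\]
Apply this to $\imath-\mu$ at $y=\lambda\pm h$, where $h=C(\log n)/\sigma$. For large $n$ we have $h\le1/2$, and the relative error is at most $C'\lambda(\log n)/\sigma=o(1)$, with $C'$ independent of $C$. Since $-(\log\bPhi)'(y)\ge y$, we also have $\bPhi(\lambda+h)\le e^{-\lambda h}\bPhi(\lambda)$ and $\bPhi(\lambda-h)\ge e^{\lambda h/2}\bPhi(\lambda)$. The choice $C=4C'$ gives both inequalities.
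\end{IEEEproof}

We shall also need the inequality $(1+h)\log(1+h)\le h+h^2/2+|h|^3/2$ for $h\ge-1$. For $h\ge0$ it follows from Taylor's theorem. For $h<0$ it follows from the series $h+\sum_{k\ge2}|h|^k/(k(k-1))$. It shows that, if $\bar Q$ has density $1+h$ with respect to $Q_0$, then
\begin{equation}\label{eq:KLchi}
D(\bar Q\|Q_0)\le\tfrac12\E_{Q_0}[h^2]+\tfrac12\E_{Q_0}[|h|^3].
\end{equation}

\subsection{Converse for Theorem~\ref{thm:dmc}}\label{sub:converse}

Take a code that satisfies \eqref{eq:LPD} and has error probability at most $\epsilon$. Put $\gamma=\log(M/n)$. We must show that $\gamma/\sqrt n\le rt-\Lambda_n(tV)+O(\omega^2)$. Since $\Lambda_n(tV)\le C_0\omega$ for some constant $C_0$, we may assume
\begin{equation}\label{eq:wlog}
\gamma\ge\sqrt n\,(rt-C_0\omega).
\end{equation}
Let $U$ be the composition of $X^n$, and let $\beta(x^n)=\Prob[\imath\le\gamma\mid X^n=x^n]$. By \eqref{eq:oneshot} with $\tilde W=W_0^{\times n}$,
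\begin{equation}\label{eq:beta}
\E[\beta(X^n)]\le\epsilon+1/n .
\end{equation}

The adversary's test function will be $f(S)$ plus a small quadratic correction. The correction charges the transmitter for changing the composition so as to reduce $v(u)$. Let
\[
q(s,w)=Aw^2-\frac{sw}t+As(s-t),\qquad
\tau=\begin{cases}\psi'(t)\,\Lambda_n'(tV)/r,&V>0,\\0,&V=0.\end{cases}
\]
The constant $A\ge1/(2t)$ is fixed in Step~3. The constants $C_0,\dots,C_3$ will not depend on $A$, whereas implied constants and the lower bound on $n$ may. We have $0\le\tau=O(\omega)$ and
\begin{equation}\label{eq:q}
q(0,0)=q(t,0)=0,\qquad q(s,w)\ge-Ats .
\end{equation}

\emph{Step 1: an average cost constraint.} We claim that
\begin{equation}\label{eq:cost}
\E\big[\psi(s(U))+\tau\,q(s(U),w(U))\big]\le\delta+O(\omega^2).
\end{equation}
The average of the $n$ marginals of $Q^n$ is $\bar Q=Q_0\,(1+g(\E[U])/\sqrt n)$. As in \cite{wwz}, the chain rule and convexity give $nD(\bar Q\|Q_0)\le\delta$. Pinsker's inequality then gives $\|g(\E[U])\|=O(1)$. So, by \eqref{eq:coercive},
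\begin{equation}\label{eq:EU}
\E[|U|]=O(1).
\end{equation}

Let $\Xi=q(S,T)-A(1+\|\xi\|^2)$, and let $\E_0$ denote expectation under $Q_0^{\times n}$. The Donsker--Varadhan inequality and \eqref{eq:LPD} give
\begin{equation}\label{eq:DV}
\E[f(S)+\tau\Xi]\le\delta+\log\E_0\big[e^{f(S)+\tau\Xi}\big].
\end{equation}
By Lemma~\ref{lem:clt}, \eqref{eq:moments}, and \eqref{eq:EU}, the left-hand sides of \eqref{eq:cost} and \eqref{eq:DV} differ by $O(n^{-1/2})$. On the right we use
\begin{equation}\label{eq:three}
\E_0\big[e^{f(S)+\tau\Xi}\big]\le\E_0\big[e^{f(S)}\big]+\tau\,\E_0\big[e^{f(S)}\Xi\big]+\tau^2\,\E_0\big[e^{f(S)}\Xi^2e^{\tau|\Xi|}\big],
\end{equation}
where $e^{f(S)}=\epsilon+(1-\epsilon)e^{tS-t^2/2}$.

Since $\E_0[e^{tS}]=(1+t^2/(2n)+O(n^{-3/2}))^n$, the first expectation on the right of \eqref{eq:three} is $1+O(n^{-1/2})$.

For the second, $\E_0[\Xi]=q(0,0)=0$. Tilting $Q_0^{\times n}$ by $e^{tS}$ gives a product distribution with marginal $Q_0\,(1+t\phi/\sqrt n+O(1/n))$. Under it, $(S,T)$ has mean $(t,0)+O(n^{-1/2})$ and covariance $\operatorname{diag}(1,\|\xi\|^2)+O(n^{-1/2})$. So $\Xi$ has mean $q(t,0)+O(n^{-1/2})$, and by \eqref{eq:q} the second expectation is $O(n^{-1/2})$.

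The third expectation is $O(1)$. Indeed, $|\Xi|=O(1+S^2+T^2)$ and $\tau\to0$, while under $Q_0^{\times n}$ both $S$ and $T$ have sub-Gaussian tails uniformly in $n$, by Hoeffding's inequality. Thus \eqref{eq:three} is at most $1+O(\omega^2)$, which proves \eqref{eq:cost}.

\emph{Step 2: selecting one codeword.} For a word of composition $u$, abbreviate $s(u),w(u),d(u),v(u),\beta(x^n)$ to $s,w,d,v,\beta$. Set
\[
H(x^n)=\psi(s)-\psi(t)+\tau\,q(s,w)+\Delta\beta .
\]
By \eqref{eq:F}, $\delta+\Delta\epsilon=\psi(t)$. Hence \eqref{eq:beta} and \eqref{eq:cost} give $\E[H(X^n)]\le O(\omega^2)$.

Call a word \emph{light} if $d\le rt-C_1\omega$. By \eqref{eq:wlog} and Lemma~\ref{lem:tail}(a) with $m=rt\sqrt n$, we can choose $C_1>C_0$ so that every light word has $\beta\ge1-1/n$. For a light word, the convexity of $\psi$ and \eqref{eq:q} give
\[
H(x^n)\ge\big(\psi'(0)-\tau At\big)\,s-\Delta/n\ge-\Delta/n .
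\]
The last step uses $\psi'(0)>0$, $\tau\to0$, and $s\ge0$ from \eqref{eq:dual1}. By \eqref{eq:beta}, light words have total probability at most $\epsilon+o(1)$, which is bounded away from one. So some word that is not light has $H(x^n)\le O(\omega^2)$. Fix this word.

By convexity of $\psi$ again,
\begin{equation}\label{eq:star}
\psi'(t)(s-t)+\tau\,q(s,w)+\Delta\beta\le O(\omega^2).
\end{equation}
With \eqref{eq:q}, this gives $s\le t+O(\omega)$. On the other hand, $rs\ge d>rt-C_1\omega$. Using \eqref{eq:star} once more to bound $\beta$, we conclude that
\begin{equation}\label{eq:local}
s=t+O(\omega),\qquad d=rt+O(\omega),\qquad\beta=O(\omega).
\end{equation}
Multiplying \eqref{eq:star} by $r/\psi'(t)$ and using $d\le rs$ yields
\begin{equation}\label{eq:key}
d+r\kappa\beta+\ell\,q(s,w)\le rt+O(\omega^2),\qquad\text{where }\ell=\frac{r\tau}{\psi'(t)} .
\end{equation}

\emph{Step 3: bounding $\gamma$.} Suppose first that $V=0$, so that $\ell=0$. Since $\beta\le1/2$, Cantelli's inequality gives $\gamma\le\mu+\sigma\sqrt{2\beta}$. Therefore
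\[
\gamma\le\mu+r\kappa\sqrt n\,\beta+\frac{\sigma^2}{2r\kappa\sqrt n}\le rt\sqrt n+O(\log n),
\]
by \eqref{eq:key} and $\sigma^2=O(\mu)=O(\sqrt n)$. This is the required bound.

Now suppose that $V>0$, so that $\ell=\Lambda_n'(tV)=\Theta(\omega)$. By \eqref{eq:local} and $|(s/t-1)w|\le w^2+(s/t-1)^2$,
\begin{equation}\label{eq:qlower}
q(s,w)\ge(A-1)w^2-w-O(\omega).
\end{equation}
The word is not light, so \eqref{eq:key} gives $\ell\,q(s,w)\le C_1\omega+O(\omega^2)$. Hence, for large $n$,
\begin{equation}\label{eq:C2}
(A-1)w^2-w\le C_2,
\end{equation}
with $C_2$ independent of $A$. By \eqref{eq:dLambda}, there is also a constant $C_3$, independent of $A$, such that
\[
\Lambda_n(tV+y)\ge\Lambda_n(tV)+\ell\,(y-C_3y^2),\qquad|y|\le tV/2 .
\]
We now fix $A\ge\max\{1/(2t),C_3+1\}$ so large that \eqref{eq:C2} forces $|w|\le tV/2$.

By \eqref{eq:dual2} and \eqref{eq:local}, $v\ge tV+w-O(\omega)$. In particular $v\ge tV/3$. By monotonicity and \eqref{eq:dLambda}, $\Lambda_n(v)\ge\Lambda_n(tV+w)-O(\omega^2)$. On adding $\ell$ times \eqref{eq:qlower}, the terms linear in $w$ cancel, and we obtain
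\begin{equation}\label{eq:cancel}
\Lambda_n(v)+\ell\,q(s,w)\ge\Lambda_n(tV)-O(\omega^2).
\end{equation}

Define $\lambda$ by $\bPhi(\lambda)=\beta+n^{-1/2}$. By \eqref{eq:local}, $1\le\lambda\le\sqrt{\log n}$. Since $\Prob[\imath\le\gamma]=\beta<\bPhi(\lambda)$, Lemma~\ref{lem:tail}(b) gives $\gamma\le\mu-\lambda\sigma+O(\log n)$. Using \eqref{eq:key}, \eqref{eq:Lambda}, and \eqref{eq:cancel} in turn,
\begin{align}
\frac\gamma{\sqrt n}&\le d-n^{-1/4}\lambda\sqrt v+O(\omega^2)\nonumber\\
&\le rt-r\kappa\,\bPhi(\lambda)-n^{-1/4}\lambda\sqrt v-\ell\,q(s,w)+O(\omega^2)\nonumber\\
&\le rt-\Lambda_n(v)-\ell\,q(s,w)+O(\omega^2)\nonumber\\
&\le rt-\Lambda_n(tV)+O(\omega^2).\label{eq:final}
\end{align}
This proves the converse.\hfill$\blacksquare$

\subsection{Achievability for Theorem~\ref{thm:dmc}}\label{sub:ach}

Let $a$ attain the minimum in \eqref{eq:V}. Put $\eta=\bPhi(\lambda_n(tV))$ if $V>0$, and $\eta=0$ otherwise. In both cases $\eta=O(n^{-1/4})$. Define $p$ and $\theta$ by
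\begin{equation}\label{eq:ptheta}
(1-p)(1-\eta-n^{-1/2})=1-\epsilon,\qquad\theta=t-\kappa\eta-C_4\,\omega^2,
\end{equation}
where $C_4>0$ is chosen below. Then $\epsilon-p=(1-\epsilon)\eta+O(n^{-1/2})$. Let $u_x=\lfloor\theta a_x\sqrt n\rfloor/\sqrt n$, so that $u=\theta a+O(n^{-1/2})$.

The key selects a bit $B$ with $\Prob[B=0]=p$. If $B=0$, every codeword is all-zero. If $B=1$, the $M$ codewords are independent and uniform over the words of composition $u$.\footnote{Rounding $p$ down to a multiple of $1/n$ affects none of the estimates, so a uniform key on a finite set suffices. The same holds in Section~\ref{sec:awgn}.}

\emph{Step 1: the LPD constraint.} In this step the implied constants do not depend on $C_4$, once $n$ is large enough. Let $P_1$ be the distribution of $Z^n$ given $B=1$. We first show that
\begin{equation}\label{eq:P1}
D(P_1\|Q_0^{\times n})\le\theta^2/2+O(\omega^2).
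\end{equation}
Condition on $B=1$. Every marginal of $P_1$ is $\bar Q=Q_0\,(1+g(u)/\sqrt n)$. The chain rule and data processing give
\[
D(P_1\|Q_0^{\times n})=nD(\bar Q\|Q_0)+\sum_{i=1}^nI(Z_i;Z^{i-1})\le nD(\bar Q\|Q_0)+\sum_{i=1}^nI(Z_i;X^{i-1}).
\]
The first term is at most $\theta^2/2+O(n^{-1/2})$ by \eqref{eq:KLchi}. The sum is bounded by an argument familiar from sampling without replacement \cite{stam}. Given $X^{i-1}$, the distribution of $Z_i$ is $Q_0\,(1+\sum_{x\ne0}\hat p_xg_x)$, where $\hat p_x$ is the fraction of the last $j=n-i+1$ positions that carry $x$. This fraction has mean $u_x/\sqrt n$ and, by the hypergeometric variance formula, variance at most $u_x/(j\sqrt n)$. Relative entropy is at most chi-square divergence, and $\bar Q\ge Q_0/2$. Hence $I(Z_i;X^{i-1})=O(1/(j\sqrt n))$. Summing over $j$ proves \eqref{eq:P1}.

Now remove the conditioning. We have
\[
D(Q^n\|Q_0^{\times n})=(1-p)\,D(P_1\|Q_0^{\times n})-I(B;Z^n).
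\]
Replacing the posterior of $B$ by any other conditional distribution gives a lower bound on $I(B;Z^n)$. We use the one that assigns probability $p\,e^{-f_{p,\theta}(S)}$ to $B=0$. Since $\E[S\mid B=1]=s(u)=\theta+O(n^{-1/2})$, this gives
\[
I(B;Z^n)\ge\E\big[B(\theta S-\theta^2/2)-f_{p,\theta}(S)\big]=(1-p)\frac{\theta^2}2-\E[f_{p,\theta}(S)]+O(n^{-1/2}).
\]
By Lemma~\ref{lem:clt} and \eqref{eq:F}, $\E[f_{p,\theta}(S)]=F(p,\theta)+O(n^{-1/2})$. Together with \eqref{eq:P1}, we get
\[
D(Q^n\|Q_0^{\times n})\le F(p,\theta)+O(\omega^2).
\]
Finally, expand $F$ at $(\epsilon,t)$ using \eqref{eq:dF} and \eqref{eq:ptheta}:
\begin{align*}
F(p,\theta)&=\delta+\Delta(1-\epsilon)\eta-(1-\epsilon)\psi'(t)\,(\kappa\eta+C_4\omega^2)+O(n^{-1/2})\\
&=\delta-(1-\epsilon)\psi'(t)\,C_4\,\omega^2+O(n^{-1/2}).
\end{align*}
So \eqref{eq:LPD} holds if $C_4$ is large enough.

\emph{Step 2: decoding.} Condition on $B=1$, and let $\mu$ and $\sigma$ correspond to the composition $u$. If $V>0$, put $\gamma=\mu-\lambda_n(tV)\,\sigma-C\log n$, with $C$ from Lemma~\ref{lem:tail}(b) for $v_0=tV/2$. If $V=0$, then $\sigma=0$, and we put $\gamma=\mu-1$. In both cases $\Prob[\imath\le\gamma]\le\eta$. Take $M=\lfloor e^\gamma/n\rfloor$. The decoder looks for a unique message whose codeword satisfies $\imath(x^n,Y^n)>\gamma$.

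Let $\bar X^n$ be the codeword of a message that was not sent. Then
\[
\E\big[e^{\imath(\bar X^n,Y^n)}\big]=\E\left[\prod_{i=1}^n\sum_y\frac{W_{X_i}(y)W_{\bar X_i}(y)}{W_0(y)}\right].
\]
A factor equals $1$ if $X_i=0$ or $\bar X_i=0$, and is otherwise at most $1+b$ for a constant $b>0$. The supports of $X^n$ and $\bar X^n$ are independent uniform subsets of size $k=|u|\sqrt n$. If $J$ is the size of their intersection, then
\begin{equation}\label{eq:overlap}
\E\big[e^{\imath(\bar X^n,Y^n)}\big]\le\E[(1+b)^J]=\sum_jb^j\,\E\left[\binom Jj\right]\le\sum_jb^j\binom kj\left(\frac kn\right)^j\le e^{bk^2/n}=O(1).
\end{equation}
By Markov's inequality and the union bound, some wrong codeword exceeds the threshold with probability $O(Me^{-\gamma})=O(1/n)$. Overall, decoding is correct with probability at least $(1-p)(1-\eta-n^{-1/2})=1-\epsilon$.

Since $\mu=r\theta\sqrt n+O(1)$ and $\sigma\le n^{1/4}\sqrt{tV}$, the choices of $\theta$, $\eta$, and $\gamma$ give
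\[
\log M\ge\sqrt n\,\big(rt-\Lambda_n(tV)\big)-O(\log n).
\]
This completes the proof of Theorem~\ref{thm:dmc}.\hfill$\blacksquare$

\section{Simple Bounds on the Leading Term}\label{sec:factor}

By \eqref{eq:first}, tolerating error probability $\epsilon$ multiplies $L$ by $G(\delta,\epsilon)=t/\sqrt{2\delta}$. The two sides of \eqref{eq:blb} turn out to be the limiting values of this factor.

\begin{proposition}\label{prp:factor}
For all $\delta>0$ and $\epsilon\in(0,1)$,
\[
\frac1{\sqrt{1-\epsilon}}<G(\delta,\epsilon)<\frac1{1-\epsilon}.
\]
The factor tends to the upper bound as $\delta\downarrow0$, and to the lower bound as $\delta\to\infty$.
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:FI}, $\delta=(1-\epsilon)t^2/2-I$, where $I=I(B;tB+N)$ and $\Prob[B=0]=\epsilon$. The Gaussian capacity formula gives
\[
0<I\le\tfrac12\log\big(1+\epsilon(1-\epsilon)t^2\big)<\epsilon(1-\epsilon)t^2/2 .
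\]
Hence $(1-\epsilon)^2t^2<2\delta<(1-\epsilon)t^2$, which proves the two inequalities. The limit as $\delta\to\infty$ follows from $I\le\log2$. As $\delta\downarrow0$ we have $t\to0$. Apply \eqref{eq:KLchi} with $Q_0=\mathcal N(0,1)$ and $h(y)=(1-\epsilon)(e^{ty-t^2/2}-1)$. This gives $2\delta\le(1-\epsilon)^2t^2+O(t^3)$, and the other limit follows.
\end{IEEEproof}

In particular $G\to1$ as $\epsilon\downarrow0$, so Theorem~\ref{thm:dmc} contains \cite[Theorem~2]{wwz}.

\begin{example}
Error probability one half.
\end{example}

For $\epsilon=1/2$ and $t=2$, the mutual information in \eqref{eq:FI} is the capacity of the binary-input Gaussian channel at unit signal-to-noise ratio, about $0.337$ nats. So $\delta\approx0.663$ and $G\approx1.74$. The bounds in \eqref{eq:blb} are $1.41$ and $2$.

\section{AWGN Channels}\label{sec:awgn}

Let both parties observe a real input in white Gaussian noise, with ``off'' symbol $0$ and no power constraint. Let $\alpha>0$ be the adversary's noise power divided by the receiver's. After rescaling,
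\[
Q_x=\mathcal N(x,1),\qquad W_x=\mathcal N(\sqrt\alpha\,x,1).
\]
The model of \cite{wwz,blb} has $\alpha=1$.

\begin{theorem}\label{thm:awgn}
For every $\delta>0$ and $\epsilon\in(0,1)$, the expansion \eqref{eq:main} holds for the AWGN channel with $r=\alpha/\sqrt2$ and $V=\sqrt2\,\alpha$. In particular, with $R=\alpha t/\sqrt2$,
\[
K_n(\delta,\epsilon)=R\sqrt n-\sqrt R\;n^{1/4}\sqrt{\log n}+O\!\left(\frac{n^{1/4}}{\sqrt{\log n}}\right).
\]
\end{theorem}

By Proposition~\ref{prp:factor}, both inequalities in \eqref{eq:blb} are therefore strict for all such $\delta$ and $\epsilon$.

For the proof, define the composition of $x^n$ to be the number $u=\sum_ix_i^2/\sqrt{2n}$, and define $S$ using $\phi(z)=(z^2-1)/\sqrt2$. Put
\[
s(u)=u,\qquad d(u)=ru,\qquad v(u)=Vu .
\]
Then \eqref{eq:dual1} holds and $\E[S\mid X^n=x^n]=s(u)$. Given $x^n$, the variable $\imath$ is Gaussian with mean $\frac\alpha2\sum_ix_i^2=\sqrt n\,d(u)$ and variance $\alpha\sum_ix_i^2=\sqrt n\,v(u)$. So Lemma~\ref{lem:tail} holds, with $C=0$ in part~(b).

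Lemma~\ref{lem:clt} also holds. By rotational invariance, $S$ has the conditional distribution of
\[
u+\frac{\phi(N_1)+(2\sum_ix_i^2)^{1/2}N_1}{\sqrt n}+\frac1{\sqrt n}\sum_{i=2}^n\phi(N_i),
\]
where the $N_i$ are IID standard Gaussian. The middle term is independent of the last, and has mean zero and variance $O((1+u)/\sqrt n)$. Since $f_{p,\theta}''$ is bounded, deleting it changes $\E[f_{p,\theta}(S)]$ by $O((1+u)/\sqrt n)$. Lindeberg's method applies to the last term as before, because $\E[|\phi(N)|^3]<\infty$.

\subsection{Converse for Theorem~\ref{thm:awgn}}

We follow Section~\ref{sub:converse} with $\tau=\ell=0$, so that $T$, $w$, and $q$ play no role. The moment generating function of $\phi(N)$ is finite near zero. Hence $\E_0[e^{yS}]=e^{y^2/2}(1+O(n^{-1/2}))$ for each fixed $y$. The Donsker--Varadhan inequality applied to $S$, which is bounded below, gives
\[
\E[U]=\E[S]\le\delta+\log\E_0[e^S]=O(1).
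\]
Applied to $f(S)$, it gives $\E[f(S)]\le\delta+O(n^{-1/2})$. With Lemma~\ref{lem:clt}, these two bounds prove \eqref{eq:cost}.

Step~2 is unchanged, and yields a word satisfying \eqref{eq:local} and \eqref{eq:key}. For this word $v=Vs=tV+O(\omega)$, so \eqref{eq:cancel} follows directly from \eqref{eq:dLambda}. The argument leading to \eqref{eq:final} then proves the converse.\hfill$\blacksquare$

\subsection{Achievability for Theorem~\ref{thm:awgn}}

Choose $p$, $\theta$, and $B$ as in Section~\ref{sub:ach}. When $B=1$ we use antipodal signaling, as in \cite{blb}: the letters of all codewords are IID uniform on $\{\pm\sqrt\rho\}$, where $\rho=\theta\sqrt{2/n}$. Every such word has composition $\theta$. Apart from the lemmas, the discrete ensemble was used only for \eqref{eq:P1} and \eqref{eq:overlap}, so we verify these two bounds.

The distribution $P_1$ is a product. Its marginal has density $1+h$ with respect to $Q_0$, where $h(z)=e^{-\rho/2}\cosh(\sqrt\rho\,z)-1$. We have $\E_{Q_0}[h^2]=\cosh\rho-1$, and $|h(z)|\le\rho(1+z^2)e^{|z|}$ for $\rho\le1$. By \eqref{eq:KLchi},
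\[
D(P_1\|Q_0^{\times n})\le\frac{n\rho^2}4+O(n\rho^3)=\frac{\theta^2}2+O(n^{-1/2}),
\]
which gives \eqref{eq:P1}. In place of \eqref{eq:overlap} we have
\[
\E\big[e^{\imath(\bar X^n,Y^n)}\big]=\E\big[e^{\alpha\sum_iX_i\bar X_i}\big]=\cosh^n(\alpha\rho)\le e^{\alpha^2\theta^2}=O(1).
\]
The rest of Section~\ref{sub:ach} applies without change, and Theorem~\ref{thm:awgn} follows.\hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}

Our codes spend all but a vanishing part of the permitted error probability on silence. When they do transmit, decoding fails with probability $O(n^{-1/4})$. The converse shows that no other way of varying the composition or the power across codewords gains more than $O(\log n)$ nats.

We have not determined the coefficient of $\log n$, the shortest key with which \eqref{eq:main} can be achieved, or the second-order term when the ``off'' symbol is redundant. It would also be of interest to know which other continuous-alphabet channels obey \eqref{eq:first}. The additive-noise channels of \cite{blw} are natural candidates.

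\end{document}
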